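\documentclass[twoside,10pt,a4paper,leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\parskip=\medskipamount
\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\itm}[1]{\makebox[2em][r]{\textup{(#1)}}\ }
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ok}{\hfill $\Box$}

\begin{document}
\begin{center}{\large\bf
Group actions of prime order and interpolation along an orbit}\\[4mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{5mm}

Dividing a regular scheme by a finite group usually creates singularities, and
one would like to read off from the action when this does not happen. Locally, a
finite group $G$ acts on a regular local ring $B$, and the question is whether
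$A:=B^G$ is regular. If the order of $G$ is invertible in $B$, the answer is
Serre's criterion in terms of pseudo-reflections; cf. \cite{S1}. For a group of
prime order $p$, tame or wild, Kir\'aly and L\"utkebohmert
\cite[Theorem 2]{KL} proved that $A$ is regular as soon as the ideal of the fixed
point scheme is principal. The heart of their theorem is that $B$ then has an
$A$-basis of the form $1,y,\ldots,y^{p-1}$.

Their proof expands an element of $B$ in powers of $y$ over the field of
fractions of $A$ and then removes the denominators. This requires a closed
formula for all iterated difference quotients of the powers of $y$, followed by an
ascending and a descending induction on divisibility; cf.
\cite[Lemma 4 and Proposition 5]{KL}. Totaro \cite[Theorem 2.6]{T} observed that
the same proof applies to any local domain. A special case of the regularity
statement was obtained by Wewers \cite{W} from ramification theory.

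In this note we give a simpler proof of the whole theorem. For $b\in B$ we
interpolate the values $\sigma^i(b)$ at the points $\sigma^i(y)$, where $\sigma$
generates $G$. The classical recursion of Aitken \cite{Ai} and Neville \cite{N}
does this without leaving the polynomial ring $B[T]$, and the resulting
polynomial is invariant because it is unique. So there are no denominators to
remove and no difference quotients to evaluate. For the assertions on regular
rings we keep the line of \cite{KL}, but need neither completions nor Cohen's
structure theorem. After the proof is finished, we add an argument for the
converse of the regularity criterion, which was conjectured in \cite{KL}.

Throughout, $B$ is a local domain, not necessarily noetherian, and
$G=\langle\sigma\rangle$ is a group of automorphisms of $B$ of prime order $p$.
The inverse of an invariant unit is invariant, so $A:=B^G$ is local with maximal
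ideal $\m_A=A\cap\m_B$. The residue fields are denoted by $k_A\subset k_B$. As in
\cite{KL}, we consider the $A$-linear map $I$ and the {\it augmentation ideal}
$I_G$ given by
$$
I:=\sigma-\id:B\longrightarrow B\;,\qquad I_G:=B\cdot I(B)\;,
$$
and an {\it augmentation generator} is an element $y\in B$ with
$I_G=B\cdot I(y)$.

\begin{Def}\em
Let $B$ be regular of dimension $d$. We say that $G$ acts as a {\it
pseudo-reflection} if $\m_B$ has generators $x_1,\ldots,x_d$ with
$x_2,\ldots,x_d\in A$.
\end{Def}

\begin{Thm}[Kir\'aly--L\"utkebohmert]\label{Thm:Main}
Let $B$ be a local domain, for instance a normal local ring, let $G$ be a group of
automorphisms of $B$ of prime order $p$, and put $A=B^G$. Then the conditions\\[2mm]
\itm{a} the ideal $I_G$ is principal,\\[1mm]
\itm{b} $B=A[y]$ for some $y\in B$,\\[1mm]
\itm{c} $B$ is free as a module over $A$\\[2mm]
satisfy $({\rm a})\longleftrightarrow({\rm b})\longrightarrow({\rm c})$.
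If $B$ is regular, we have two more conditions:\\[2mm]
\itm{d} the ring $A$ is regular,\\[1mm]
\itm{e} the group $G$ acts as a pseudo-reflection.\\[2mm]
In this case $({\rm c})\longrightarrow({\rm d})$ holds, and so does
$({\rm a})\longleftrightarrow({\rm e})$ provided that $k_A=k_B$.
\end{Thm}

We first record what it means for the conjugates of an element that $p$ is prime.

\begin{Rem}\label{Rem:Orbit}\em
Let $y\in B$.\\[2mm]
\itm{i} Since $\sigma$ commutes with $I$, the set $I(B)$ and the ideal $I_G$ are
$G$-stable. The action on $B/I_G$ is trivial, so all differences
$\sigma^j(y)-\sigma^i(y)$ lie in $I_G$.\\[1mm]
\itm{ii} If $J$ is a $G$-stable ideal and $I(y)\notin J$, then
$\sigma^j(y)-\sigma^i(y)\notin J$ for $0\le i<j<p$. Indeed, the orbit of $y$ in
$B/J$ has more than one element, and therefore $p$ elements.
\end{Rem}

\begin{Lemma}\label{Lemma:Gen}
Let $I_G$ be principal.\\[2mm]
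\itm{i} Every generating set of $I_G$ contains an element which generates $I_G$
by itself. In particular, there is an augmentation generator.\\[1mm]
\itm{ii} If $y$ is an augmentation generator, then $\sigma^n(y)-y$ generates $I_G$
for $0<n<p$.
\end{Lemma}
{\it Proof.} As $I_G$ is a non-zero principal ideal of a local domain, its
generators are exactly its elements outside the proper subideal $J:=\m_BI_G$. This
gives (i), and (ii) is Remark~\ref{Rem:Orbit} for this $J$.\ok

Now we come to the main step.

\begin{Prop}\label{Prop:Basis}
If $y$ is an augmentation generator, then $1,y,\ldots,y^{p-1}$ is an $A$-basis
of $B$.
\end{Prop}
{\it Proof.} Put $y_i:=\sigma^i(y)$. The elements $y_0,\ldots,y_{p-1}$ of the
domain $B$ are distinct, so a polynomial of degree $<p$ is determined by its
values at them. Let $\sigma$ act on $B[T]$ through the coefficients; thus
$(\sigma P)(y_{i+1})=\sigma(P(y_i))$. Given $b\in B$, set $P_0:=b$ and
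$$
P_n:=P_{n-1}+(T-y)\cdot\frac{\sigma P_{n-1}-P_{n-1}}{y_n-y}
\qquad\mbox{for}\;\;n=1,\ldots,p-1\;.
$$
The coefficients of the numerator lie in $I_G$, which is generated by $y_n-y$ due
to Lemma~\ref{Lemma:Gen}. Hence $P_n\in B[T]$ and $\deg P_n\le n$. We claim that
$$
P_n(y_i)=\sigma^i(b)\qquad\mbox{for}\;\;i=0,\ldots,n\;.
$$
This is clear for $n=0$. If it holds for $n-1$, applying $\sigma$ gives
$(\sigma P_{n-1})(y_i)=\sigma^i(b)$ for $i=1,\ldots,n$. So the term added to
$P_{n-1}$ vanishes at $y_1,\ldots,y_{n-1}$. It also vanishes at $y_0=y$, and at
the remaining point we get $P_n(y_n)=(\sigma P_{n-1})(y_n)=\sigma^n(b)$, as
claimed.

Now $P:=P_{p-1}$ and $\sigma P$ both take the value $\sigma^i(b)$ at $y_i$ for all
$i$ modulo $p$. Therefore $\sigma P=P$; i.e., $P\in A[T]$. Since $b=P(y)$, the
elements $1,y,\ldots,y^{p-1}$ span $B$. They are linearly independent, because a
polynomial in $A[T]$ of degree $<p$ which vanishes at $y$ vanishes at every $y_i$
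and, hence, is zero.\ok

{\it Proof of the first part of Theorem}~\ref{Thm:Main}.\\[2mm]
(a)$\to$(b) and (a)$\to$(c): Combine Lemma~\ref{Lemma:Gen}(i) with
Proposition~\ref{Prop:Basis}.\\
(b)$\to$(a): For every $P\in A[T]$, the element $I(P(y))=P(\sigma(y))-P(y)$ is a
multiple of $\sigma(y)-y$. Thus $I_G=B\cdot I(y)$.\ok

For the second part one more lemma is needed. Its proof is that of
\cite[Lemma 6]{KL}, applied directly to the subring $A$ instead of a coefficient
ring of the completion; compare also the proof of \cite[Theorem 2.6(3)]{T}.

\begin{Lemma}\label{Lemma:Param}
Let $B$ be noetherian with $k_A=k_B$. If $x_1,\ldots,x_d$ generate $\m_B$, then
$I(x_1),\ldots,I(x_d)$ generate $I_G$.
\end{Lemma}
{\it Proof.} Using $B=A+\m_B$ twice, we get $B=A+\sum_i Ax_i+\m_B^2$. The
$A$-linear map $I$ kills $A$, and it sends $\m_B^2$ into $\m_BI_G$ because
$I(uv)=I(u)\sigma(v)+uI(v)$. Hence $I_G=\sum_i B\cdot I(x_i)+\m_BI_G$, and
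Nakayama's Lemma applies.\ok

{\it Proof of the second part of Theorem}~\ref{Thm:Main}.\\[2mm]
(c)$\to$(d): This is the usual flat descent of regularity, whose proof we recall.
By the criterion of Auslander, Buchsbaum and Serre, every finite module over a
regular local ring has a finite minimal free resolution, and a noetherian local
ring is regular if its residue field has one; cf. \cite[\S19]{M}. As $B$ is free
over $A$, every ideal $\mathfrak a\subset A$ equals $A\cap\mathfrak aB$, so $A$ is
noetherian. Let $F_\bullet$ be a minimal free resolution of $k_A$ over $A$. Since
$B$ is free and $\m_A\subset\m_B$, the complex $F_\bullet\otimes_AB$ is a minimal
free resolution of $B/\m_AB$ over $B$. So $F_\bullet$ is finite and $A$ is
regular.\\[1mm]
(e)$\to$(a): If $x_2,\ldots,x_d$ are invariant, Lemma~\ref{Lemma:Param} gives
$I_G=B\cdot I(x_1)$.\\[1mm]
(a)$\to$(e): Let $x_1,\ldots,x_d$ generate $\m_B$, where $d=\dim B$. By
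Lemma~\ref{Lemma:Param} and Lemma~\ref{Lemma:Gen}(i), one of them, say $x_1$, is an
augmentation generator. Then $B=A+Bx_1$ by Proposition~\ref{Prop:Basis}. So we can
make $x_2,\ldots,x_d$ invariant by subtracting multiples of $x_1$, and this does
not change the ideal $(x_1,\ldots,x_d)$.\ok

This completes the proof of the theorem.

\begin{Rem}\em
The idea of applying $I$ and dividing by $\sigma^n(y)-y$ repeatedly is due to
\cite{KL}. In fact, the element $b^{(n)}$ in the proof of
\cite[Proposition 5]{KL} is the coefficient of $T^n$ in our $P_n$. The
simplification comes from carrying along the whole polynomial: it is characterized
by its values, so its coefficients never have to be computed.
\end{Rem}

For regular $B$, the implication (d)$\to$(a) was asked for in
\cite[Question 1.7]{W}. It is stated as \cite[Conjecture 10]{KL} and verified
there for $p\le3$. We know of no proof for arbitrary $p$ in the literature, and we
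close with one which is independent of Theorem~\ref{Thm:Main}. It rests on the
classical comparison of the discriminant of a basis with that of an element. The
operator $D$ below lifts a derivation of the kind used in \cite{W}, and the known
analogue for quotients by $p$-closed derivations served as a guide.

\begin{Prop}\label{Prop:Converse}
If $B$ is factorial and free over $A$, then $I_G$ is principal.
\end{Prop}
{\it Proof.} By taking norms, every element of the field of fractions $Q(B)$ can be
written with a denominator in $A$. So $Q(B)=B\otimes_AQ(A)$ is Galois over $Q(A)$
with group $G$, and $B$ has an $A$-basis $b=(b_0,\ldots,b_{p-1})$ of length $p$. For
$z=(z_0,\ldots,z_{p-1})\in B^p$ put
$$
\Delta(z):=\det\big(\sigma^i(z_j)\big)_{0\le i,j<p}\;.
$$
The $z_j$ are $A$-linear combinations of the basis, so $\Delta(b)$ divides every
$\Delta(z)$. Moreover, $\Delta(1,y,\ldots,y^{p-1})$ is the product of the
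$N:=p(p-1)/2$ differences $\sigma^j(y)-\sigma^i(y)$ with $0\le i<j<p$. Choosing
$y\notin A$, we see that $\Delta(b)\ne0$.

Let $\delta$ be a greatest common divisor of the set $I(B)$. This set is
$G$-stable, so $\sigma(\delta)/\delta$ is a unit. The operator $D:=\delta^{-1}I$
maps $B$ into $B$, and we put
$$
W:=\det\big(D^i(b_j)\big)_{0\le i,j<p}\in B\;.
$$
By induction, $D^i$ is a $Q(B)$-linear combination of $\id,\sigma,\ldots,\sigma^i$
in which $\sigma^i$ has the coefficient
$\big(\delta\cdot\sigma(\delta)\cdots\sigma^{i-1}(\delta)\big)^{-1}$. Hence
$\Delta(b)$ equals $\delta^NW$ up to a unit. Expanding $W$ along the row $i=1$
shows $\delta W\in I_G\subset B\delta$. So it suffices to prove that $W$ is a unit.
Otherwise $W$ has a prime factor $\pi$, and then
$$
\pi\delta^N\;\;\mbox{divides}\;\;\Delta(z)\;\;\mbox{for all}\;\;z\in B^p\;.
\leqno(*)
$$
Suppose first that the ideal $B\pi$ is $G$-stable. Then so is $J:=B\pi\delta$, and
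by the choice of $\delta$ there is a $y$ with $I(y)\notin J$. By
Remark~\ref{Rem:Orbit}, each of the $N$ differences $\sigma^j(y)-\sigma^i(y)$ is
$\delta$ times an element prime to $\pi$. So $z=(1,y,\ldots,y^{p-1})$ contradicts
$(*)$.

If $B\pi$ is not $G$-stable, the primes $\sigma^k(\pi)$ for $0\le k<p$ are
pairwise non-associated. Put $z_j:=\prod_{k\ne j}\sigma^k(\pi)$. Then
$\sigma^i(z_j)$ is prime to $\pi$ if and only if $p$ divides $i+j$. So, over the
domain $B/B\pi$, the matrix $(\sigma^i(z_j))$ has exactly one non-zero entry in
each row and each column. Thus $\pi$ does not divide $\Delta(z)$, which again
contradicts $(*)$.\ok

\begin{Cor}
If $B$ is regular, the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} and {\rm (d)}
are equivalent.
\end{Cor}
{\it Proof.} In view of Theorem~\ref{Thm:Main}, only (d)$\to$(a) remains. Let $A$ be
regular. Then $B$ is integral over the noetherian normal domain $A$ and lies in a
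finite separable extension of $Q(A)$, so it is a finite $A$-module; cf.
\cite[5.17]{AM}. A Cohen--Macaulay local ring which is finite over a regular local
subring is free over it; cf. \cite[IV, Prop. 22]{S2}. Finally, a regular local ring
is factorial; cf. \cite[Theorem 20.3]{M}. So Proposition~\ref{Prop:Converse}
applies.\ok

\end{document}
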